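\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theor}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\slt}{\mathfrak{sl}(3)}
\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\wn}[1]{|#1|_\varpi}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Sign}{Sign}

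\begin{document}
\title{Sharp convergence rates in the homogenization of\\ dislocation based gradient visco-plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove error estimates for the periodic homogenization of infinitesimal gradient viscoplasticity with plastic spin, kinematic hardening and a non-associative monotone flow rule. All coefficients, including that of the dislocation energy, may oscillate and are only measurable. No smoothness of the solutions is assumed. If the load is the divergence of a field with $s$ spatial derivatives, the error in the energy norm is $O(\eta^{s/(2s+1)})$, uniformly in time. This holds for $0<s\le1$ in a periodic box and for $0<s\le s_0$ in every bounded Lipschitz domain. An example shows that the exponent is optimal. In particular, for square integrable body forces the exact exponent in a periodic box is $1/3$, and the rate $\eta^{1/2}$ of linear homogenization fails in every domain. The proof doubles the slow variable in the monotonicity inequality.
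\end{abstract}

\section{Introduction}

We ask how far the quasistatic evolution of a periodic viscoplastic composite is from its homogenized limit. The material follows the gradient plasticity model of Neff, Che{\l}mi\'nski and Alber \cite{NCA}. The unknowns are the displacement $u$ and the plastic distortion $p$, which is trace free but not symmetric. The stored energy consists of an elastic part, a kinematic hardening part and a part quadratic in the dislocation density $\Curl p$. The flow rule is monotone and need not come from a potential. Well-posedness for such flow rules is due to Nesenenko and Neff \cite{NN}, and the homogenized system to Nesenenko \cite{N}.

\paragraph{Setting of the homogenization problem.}
Let $Y=[0,1)^3$, $T_e>0$ and $0<\eta\le1$. By $\mathcal M^3$, $\mathcal S^3$ and $\slt$ we denote the spaces of all, of symmetric and of trace free $3\times3$ matrices. In $\Omega\times(0,T_e)$ we consider
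\begin{align}
-\di\sigma_\eta&=b,\qquad \sigma_\eta=\mathbb C[x/\eta]\sym(\na u_\eta-p_\eta),\label{P1}\\
\partial_tp_\eta&\in g(x/\eta,\Sigma_\eta),\qquad p_\eta(0)=0,\label{P2}\\
\Sigma_\eta&=\dev\big(\sigma_\eta-C_1[x/\eta]\sym p_\eta-\Curl(C_2[x/\eta]\Curl p_\eta)\big),\label{P3}
\end{align}
with $p_\eta(x,t)\in\slt$, in one of two situations.
\begin{itemize}
\item[(D)] $\Omega\subset\R^3$ is a bounded Lipschitz domain, and $u_\eta=0$, $p_\eta\times n=0$ on $\partial\Omega$.
\item[(P)] $\Omega=\R^3/\mathbb Z^3$ and $1/\eta\in\mathbb N$. Here the energy does not see a constant plastic spin. We therefore prescribe $\int_\Omega\skw p_\eta=0$ and add the corresponding multiplier, a skew matrix $\Lambda_\eta(t)$, to the right side of \eqref{P3}.
\end{itemize}
The coefficients $\mathbb C[y]:\mathcal S^3\to\mathcal S^3$, $C_1[y]\in\R$ and $C_2[y]:\mathcal M^3\to\mathcal M^3$ are measurable, $Y$-periodic and symmetric, with eigenvalues in $[\nu,1/\nu]$ for some $\nu>0$. The flow rule $g(y,\cdot)$ is maximal monotone on $\slt$; its growth is specified in Definition~\ref{class}.

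We write the body force as $b=-\di F$, where $F$ is an $\mathcal S^3$-valued field on $\R^3$ (on the torus in case (P)). We call $F$ the load and always assume $F(0)=0$; see Remark~\ref{initial} for other initial loads. For $0<s\le1$ set
\[
\|F\|_{(s)}=\|F\|_{W^{2,1}(0,T_e;L^2)}+\|F\|_{W^{1,1}(0,T_e;H^s)}+\|F\|_{L^\infty(0,T_e;L^4)}.
\]
A body force in $L^2$ has a load in $H^1$: solve $-\di\sym\na v=b$ in $\R^3$ and cut off $\sym\na v$ outside $\Omega$. Thus $b\in W^{2,1}(0,T_e;L^2)$ corresponds to $s=1$.

\medskip
For models of monotone type without the gradient term, homogenization was justified for smooth solutions by Alber \cite{A03} and in general in \cite{N07,AN,N13}. Random media are treated by Heida and Nesenenko \cite{HN}. For rate-independent systems Mielke and Timofte \cite{MT} obtained strong two-scale convergence, and rate-independent strain gradient models were homogenized in \cite{GM,Ha,FGM}. For \eqref{P1}--\eqref{P3}, the main theorem of \cite{N} gives weak convergence of the unfolded solutions when $C_2$ is a constant scalar and $\Omega$ is sliceable and of class $C^2$. The case of an oscillating $C_2$ is left aside there. For linear elliptic problems with $L^2$ data in smooth domains the energy error is known to be $O(\eta^{1/2})$, see Griso \cite{Gr}. We know of no rate for plasticity of monotone type that does not presuppose a smooth homogenized solution.

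In the present work we prove the following.
\begin{itemize}
\item The unfolded solutions converge strongly and uniformly in time to the unique solution of the homogenized problem. The tensor $C_2$ may oscillate, $\Omega$ is only Lipschitz, and rate-independent flow rules are included. The error is $O(\eta^{s/(2s+1)})$ for $s\le1$ in case (P), and for $s\le s_0$ in case (D), where $s_0>0$ depends on the domain and the structural constants (Theorem~\ref{main}).
\item The exponent $s/(2s+1)$ cannot be improved, for any $s\le 1$ and in any domain, even for one fixed material and one fixed load (Theorem~\ref{sharp}).
\item An algebraic rate holds under the hypotheses of \cite{N}, with no further assumption on the load (Corollary~\ref{cor}).
\end{itemize}
We do not determine the largest admissible $s_0$ in case (D). For $s=1$ the best exponent in a bounded domain is therefore only shown to lie between $s_0/(2s_0+1)$ and $1/3$. We note that optimal boundary regularity is listed as an open problem even for classical plasticity with hardening \cite{BFS}.

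The difficulty is that neither $\partial_tp$ nor $\Sigma$ has any known spatial regularity, so that a two-scale expansion cannot be inserted into the flow rule. Instead we compare the microscopic solution at $x$ with the homogenized solution at $(x',x/\eta)$ and average over $x'$. This is the doubling of variables that Kuznetsov \cite{Ku} used to estimate errors for conservation laws. In homogenization it was used by Capuzzo-Dolcetta and Ishii \cite{CI} for Hamilton--Jacobi equations. Averages over the slow variable also appear in \cite{N07,AN}.

\paragraph{Notation.}
The operators $\di$ and $\Curl$ act on rows. A dot over a symbol is the time derivative, and a bar is the mean over $Y$. The space $H^1_\#$ consists of the $Y$-periodic $H^1$-functions of mean zero, and $H_0(\Curl)$ of the fields $P\in L^2$ with $\Curl P\in L^2$ and $P\times n=0$.

In case (D), functions given on $\Omega$ are extended by zero. Unless a domain is indicated, integrals and the $L^2$-norm $\|\cdot\|$ are taken over $\R^3$ or $\R^3\times Y$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Gamma_r=\{x\in\R^3:d(x)<r\}$. In case (P) the torus replaces $\R^3$, the spaces $H^1_0$ and $H_0(\Curl)$ are the periodic ones, and $\Gamma_r=\emptyset$. Constants $C$ depend only on $\Omega$, $T_e$, $\nu$, $s$ and the constants of Definition~\ref{class}, unless stated otherwise.

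We use the following known facts.
\begin{itemize}
\item[(K)] $\|P\|\le C(\|\sym P\|+\|\Curl P\|)$ for $P\in H_0(\Curl)$ on a ball \cite{NPW}, and hence, by zero extension, on every bounded domain. On the torus this holds with $|\int\skw P|$ added on the right, by Fourier series.
\item[(R)] Every $P\in H_0(\Curl)$ can be written as $P=\na\varphi+W$ with $\varphi,W\in H^1_0$ and $\|\varphi\|_{H^1}+\|W\|_{H^1}\le C(\|P\|+\|\Curl P\|)$. The same holds on $\Omega$ if all boundary conditions are dropped \cite{PS}.
\item[(H)] In case (D), $\|v/d\|\le C\|\na v\|$ for $v\in H^1_0$. In both cases, every $f\in L^2(\Omega)$ of mean zero equals $\di v$ for some $v\in H^1_0$ with $\|\na v\|\le C\|f\|$.
\item[(M)] There is $r=r(\Omega,\nu)\in(2,6]$ with the following property. Let $A$ be measurable and symmetric with eigenvalues in $[\nu,1/\nu]$, let $\varphi\in H^1(\Omega)$, and suppose $\int_\Omega A(\na\varphi+W)\cdot\na v=0$ for all $v\in H^1(\Omega)$. Then $\|\na\varphi\|_{L^r}\le C(\|W\|_{L^r}+\|\varphi\|_{H^1})$. This is Meyers' estimate \cite{Me}; for systems see \cite{HJKR}.
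\end{itemize}

\section{Maximal monotone operators}

\begin{Def}\label{class}
Let $0\le a\le1$, $\kappa\ge1$ and $k\in L^2(Y)$. The class $\mathbb G(a,\kappa,k)$ consists of the $Y$-periodic families of maximal monotone maps $g(y,\cdot):\slt\to2^{\slt}$ whose resolvents are measurable in $y$, for which $0\in g(y,0)$, and such that $v\in g(y,\Sigma)$ implies
\begin{align}
|\Sigma|&\le k(y)+\kappa|v|^a,\label{G1}\\
|v|^2&\le\kappa\,\Sigma\cdot v+k(y)^2\qquad\text{if }a=1.\label{G2}
\end{align}
\end{Def}

\begin{Rem}
The hypothesis of \cite{N} is that, for some $2\le q<\infty$, $c_0>0$ and $k_0\in L^1(Y)$,
\begin{equation}\label{old}
c_0\big(|\Sigma|^q+|v|^{q^*}\big)\le\Sigma\cdot v+k_0(y)\quad\text{for }v\in g(y,\Sigma),\qquad q^*=\frac q{q-1}.
\end{equation}
It has to be read on $\slt$, because a maximal monotone map on $\mathcal M^3$ with trace free values depends only on $\dev\Sigma$. By Young's inequality, \eqref{old} implies \eqref{G1} and \eqref{G2} with $a=1/(q-1)$. The value $a=0$ includes rate-independent plasticity with a bounded elastic domain.
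\end{Rem}

We recall four facts on a maximal monotone operator $A$ in a Hilbert space.
\begin{itemize}
\item If $A$ is bounded on bounded sets, then it is everywhere defined \cite[Ch.~II]{Br}.
\item If $A$ is everywhere defined and $j$ is bounded and linear, then $j^*Aj$ is maximal monotone \cite[Ch.~25]{BC}.
\item If $0\in A0$ and $f\in W^{1,1}$, then $\dot Z+AZ\ni f$, $Z(0)=0$, has a Lipschitz solution with $\|\dot Z\|\le\|f(0)\|+\|\dot f\|_{L^1}$ \cite[Ch.~III]{Br}.
\item The pointwise (canonical) extension to $L^q\times L^{q^*}$ of a measurable family of maximal monotone maps is maximal monotone if its graph is not empty \cite[Prop.~2.13]{DMV}.
\end{itemize}
The following reduction to an evolution equation is of the kind used in \cite{A98}.

\begin{Prop}\label{evol}
Let $\cX$ and $\mathcal H$ be separable Hilbert spaces and let $j:\cX\to\mathcal H$ be bounded and linear. Let $\cR$ be maximal monotone on $\mathcal H$, with $0\in\cR0$ and $\|\Sigma\|\le C(1+\|v\|)$ for $\Sigma\in\cR v$. For $\ell\in W^{1,1}(0,T_e;\cX)$ with $\ell(0)=0$, consider the problem of finding $z\in W^{1,1}(0,T_e;\cX)$ and $\Sigma\in L^1(0,T_e;\mathcal H)$ with
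\[
z+j^*\Sigma=\ell,\qquad\Sigma\in\cR(j\dot z),\qquad z(0)=0.
\]
If $\ell\in W^{2,1}$, there is a solution with $\|\dot z\|\le2(\|\dot\ell(0)\|+\|\ddot\ell\|_{L^1})$. Any two solutions with data $\ell_1,\ell_2$ satisfy
\begin{equation}\label{stab}
\|z_1(t)-z_2(t)\|\le2\int_0^t\|\dot\ell_1-\dot\ell_2\|\,dt'.
\end{equation}
\end{Prop}

\begin{proof}
The operator $B=j^*\cR j$ is maximal monotone. For $Z=\ell-z$ the problem reads $\dot Z+B^{-1}Z\ni\dot\ell$, $Z(0)=0$. This gives $z$ and the bound on $\dot z$. The operator $j^*\cR j$ formed in $L^2(0,T_e;\cX)$ is also maximal monotone, so it coincides with the canonical extension of $B$. Hence $\Sigma$ can be chosen measurable in time. Finally, monotonicity gives $\frac d{dt}\|Z_1-Z_2\|\le\|\dot\ell_1-\dot\ell_2\|$, and \eqref{stab} follows.
\end{proof}

\section{The periodic unfolding}

We use the unfolding operator \cite{CDG} in the form
\[
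(\cT_\eta f)(x,y)=f(\eta[x/\eta]+\eta y),
\]
where $[\cdot]$ is the integer part. It is an isometry from $L^2(\R^3)$ into $L^2(\R^3\times Y)$.

States are triples of matrices $z=(G,p,\alpha)$. The compatible states, on one and on two scales, form the closed subspaces
\begin{align*}
\cK&=\{(\na u,p,\Curl p):u\in H^1_0,\ p\in H_0(\Curl)\},\\
\cK_0&=\cK\oplus\{(\na_yu_1,\na_y\phi,\Curl_yp_1):u_1,\phi,p_1\in L^2(\Omega;H^1_\#)\}
\end{align*}
of $L^2$. By Fourier series, a periodic field of mean zero is a gradient if it is curl free, and a curl if it is divergence free. The potential can be chosen in $H^1_\#$ with controlled norm, and we always choose it so. For $U=(v,\varphi,W)\in H^1$ put
\[
DU=(\na v,\ \na\varphi+W,\ \Curl W).
\]
By (R), every $z\in\cK$ equals $DU$ for some $U\in H^1_0$ with $\|U\|_{H^1}\le C\|z\|$.

Fix an even smooth probability density $\rho$ supported in the unit ball. Let $\eta\le\delta\le1$ and $\rho_\delta=\delta^{-3}\rho(\cdot/\delta)$. For two-scale functions $f$ define
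\[
(Sf)(x)=\int_{\R^3}\rho_\delta(x-x')f(x',x/\eta)\,dx'.
\]
For an expression $f$ that involves both kinds of functions put
\[
\db f=\int\!\!\int_{\R^3}\rho_\delta(x-x')\,f\,dx'\,dx.
\]
Here \emph{microscopic quantities are evaluated at $x$, and two-scale quantities at $(x',x/\eta)$}.

\begin{Lem}\label{smooth}
Let $f$ be a two-scale function.
\begin{itemize}
\item[(a)] $\|Sf\|\le C\|f\|$ and $|\db f-\iint f\,dx\,dy|\le C\frac\eta\delta\|f\|_{L^1}$.
\item[(b)] $\|\cT_\eta Sf-\rho_\delta*f\|\le C\frac\eta\delta\|f\|$, the convolution being taken in $x$.
\item[(c)] $\|\na(\eta Sf)-S\na_yf\|\le C\frac\eta\delta\|f\|$ for $f\in L^2(\Omega;H^1_\#)$.
\item[(d)] For $z_0\in\cK_0$ there is $U\in H^1$, vanishing outside $\Omega\cup\Gamma_\delta$, such that $\|U\|_{H^1}\le C\|z_0\|$ and $\|Sz_0-DU\|\le C\frac\eta\delta\|z_0\|$.
\end{itemize}
\end{Lem}

\begin{proof}
For a bounded kernel $K$ supported in the ball of radius $\delta$,
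\[
\int K(x-x')f(x',x/\eta)\,dx=\int_Y\Big(\eta^3\sum_{n\in\mathbb Z^3}K(\eta n+\eta y-x')\Big)f(x',y)\,dy.
\]
The bracket is at most $C\delta^3\|K\|_\infty$ in modulus. By the Cauchy--Schwarz inequality, the operator $S$ with $K$ in place of $\rho_\delta$ has norm at most $C\delta^3\|K\|_\infty$. The choices $K=\rho_\delta$ and $K=\na\rho_\delta$ give the first part of (a) and (c). For $K=\rho_\delta$ the bracket is a Riemann sum equal to $1+O(\eta/\delta)$, which completes (a).

The operator in (b) has the kernel $\rho_\delta(\eta[x/\eta]+\eta y-x')-\rho_\delta(x-x')$. It is bounded by $C\eta\delta^{-4}$ and vanishes for $|x-x'|>3\delta$, which proves (b).

For (d), write $\bar z_0=DU_0$ with $U_0\in H^1_0$. Take $U=\rho_\delta*U_0+\eta S(u_1,\phi,p_1)$ and apply (a) and (c).
\end{proof}

\section{Doubling the variables in the $\Curl\Curl$-operator}

A triple $w=(\tau,-\Pi,m)\in L^2$ is orthogonal to $\cK$ exactly if $\di\tau=0$ and $\Pi=\Curl m$ in $\Omega$. A two-scale triple $w_0$ is orthogonal to $\cK_0$ exactly if $\bar w_0\perp\cK$ and
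\begin{equation}\label{cell}
\di_y\tau_0=0,\qquad\di_y\Pi_0=0,\qquad\Curl_ym_0=0\qquad\text{in }\Omega\times Y.
\end{equation}

\begin{Lem}\label{layer}
Let $w\perp\cK$, and let $U\in H^1$ vanish outside $\Omega\cup\Gamma_\delta$. Then
\[
\Big|\int w\cdot DU\Big|\le C\|w\|_{L^2(\Gamma_{2\delta})}\|U\|_{H^1}.
\]
\end{Lem}

\begin{proof}
In case (P) the integral is zero. In case (D) choose $\zeta$ with $0\le\zeta\le1$ and $|\na\zeta|\le1/\delta$ that equals $1$ on $\Omega\setminus\Gamma_{2\delta}$ and vanishes outside $\Omega\setminus\Gamma_\delta$. Since $D(\zeta U)\in\cK$, the integral equals $\int_{\Gamma_{2\delta}}w\cdot D((1-\zeta)U)$. It remains to see that $\|U\|_{L^2(\Gamma_{2\delta})}\le C\delta\|U\|_{H^1}$, and we may assume that $\delta$ is small. By the exterior cone condition, each ball of radius $C\delta$ centred on $\partial\Omega$ contains a ball of radius $\delta$ on which $U=0$. Cover $\Gamma_{2\delta}$ by such balls with bounded overlap and apply Poincar\'e's inequality in each.
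\end{proof}

The main result of this section is a quantitative div-curl lemma. It requires no regularity of any of the four fields.

\begin{Theor}\label{divcurl}
Let $z\in\cK$, $z_0\in\cK_0$, $w\perp\cK$ and $w_0\perp\cK_0$, where $w_0$ does not depend on $y$ outside $\Omega$. Then
\begin{multline*}
\big|\db{(w-w_0)\cdot(z-z_0)}\big|\\
\le C(\|z\|+\|z_0\|)\Big(\frac\eta\delta(\|w\|+\|w_0\|)+\|w\|_{L^2(\Gamma_{2\delta})}+\|\bar w_0\|_{L^2(\Gamma_{2\delta})}\Big).
\end{multline*}
\end{Theor}

\begin{proof}
We expand the product. First, $\db{w\cdot z}=\int w\cdot z=0$. Since $\iint w_0\cdot z_0=0$, Lemma~\ref{smooth}(a) gives $|\db{w_0\cdot z_0}|\le C\frac\eta\delta\|w_0\|\|z_0\|$. The term $\db{w\cdot z_0}=\int w\cdot Sz_0$ is bounded as claimed by Lemmas~\ref{smooth}(d) and \ref{layer}.

To treat $\db{w_0\cdot z}$, write $z=(\na u,p,\Curl p)=DU$ with $U\in H^1_0$. The mean of $w_0$ contributes $\int\bar w_0\cdot D(\rho_\delta*U)$, to which Lemma~\ref{layer} applies. For the rest we use flux correctors, as in the linear theory \cite{JKO}. By \eqref{cell},
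\[
w_0-\bar w_0=(\Curl_yM_1,\ -\Curl_yM_2,\ \na_yM_3),\qquad\|M_i\|_{L^2(\Omega;H^1_\#)}\le C\|w_0\|.
\]
By Lemma~\ref{smooth}(c), $\int S(w_0-\bar w_0)\cdot z$ differs by at most $C\frac\eta\delta\|w_0\|\|z\|$ from
\begin{multline*}
\eta\int\big(\Curl SM_1\cdot\na u-\Curl SM_2\cdot p+\na SM_3\cdot\Curl p\big)\\
=-\eta\int SM_2\cdot\Curl p.
\end{multline*}
No boundary terms occur, because the zero extensions of $u$ and $p$ lie in $H^1$ and $H(\Curl)$ of the whole space. The right side is at most $C\eta\|w_0\|\|z\|$ in modulus.
\end{proof}

\section{Homogenized system of equations}

\paragraph{Main result.}
Let $\cX\subset\cK$ and $\cX_0\subset\cK_0$ be the subspaces on which $\Tr p=0$ and, in case (P), the mean of $\skw p$ vanishes. For $z=(G,p,\alpha)$ and $z'=(G',p',\alpha')$ put
\begin{gather*}
\sigma=\mathbb C[y]\sym(G-p),\qquad m=C_2[y]\alpha,\\
Q(z,z')=\sigma\cdot(G'-p')+C_1[y]\sym p\cdot p'+m\cdot\alpha',
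\end{gather*}
where $y=x/\eta$ in the microscopic problem. The form $Q$ is symmetric, and
\begin{equation}\label{coerc}
|\sym G|^2+|\sym p|^2+|\alpha|^2\le C\,Q(z,z).
\end{equation}
By (K) and Korn's inequality in $y$, the integral of $Q$ is a scalar product on $\cX$ and on $\cX_0$. It is equivalent to that of $L^2$, uniformly in $\eta$.

\begin{Def}
A {\rm strong solution} of the microscopic problem is a function $z_\eta\in W^{1,1}(0,T_e;\cX)$ with $z_\eta(0)=0$ for which there is $\Sigma_\eta\in L^1(0,T_e;L^2(\Omega,\slt))$ such that, almost everywhere,
\begin{equation}\label{weak}
\int\big(Q(z_\eta,z')+\Sigma_\eta\cdot p'-F\cdot G'\big)=0\quad\text{for all }z'\in\cX,\qquad\dot p_\eta\in g(y,\Sigma_\eta).
\end{equation}
Strong solutions $z_0$ of the {\rm homogenized problem} are defined in the same way, with $\cX_0$ and $\Omega\times Y$ in place of $\cX$ and $\Omega$. A {\rm weak solution} is a limit in $C([0,T_e];L^2)$ of strong solutions whose loads converge to $F$ in $W^{1,1}(0,T_e;L^2)$.
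\end{Def}

By Lemma~\ref{apriori} below, \eqref{weak} is equivalent to \eqref{P1}--\eqref{P3}. In case (D) the homogenized problem for $z_0=(\na u_0+\na_yu_1,\,p_0,\,\Curl p+\Curl_yp_1)$ reads
\begin{gather*}
-\di\bar\sigma_0=b,\qquad\di_y\sigma_0=0,\qquad\sigma_0=\mathbb C[y]\sym(\na u_0+\na_yu_1-p_0),\\
\Curl_ym_0=0,\qquad m_0=C_2[y](\Curl p+\Curl_yp_1),\\
\partial_tp_0\in g\big(y,\dev(\sigma_0-C_1[y]\sym p_0-\Curl\bar m_0-\Curl_ym_1)\big),\\
p_0=p+\na_y\phi,\qquad\Tr p_0=0,\qquad p_0(0)=0,
\end{gather*}
with $u_0=0$ and $p\times n=0$ on $\partial\Omega$. The field $m_1$ is the multiplier of the constraint $\Curl_yp_0=0$. If $C_2$ is a constant scalar, then $m_0=C_2\Curl p$ and this is the system of \cite{N}. We measure the error by
\[
\err(\eta)=\max_{0\le t\le T_e}\|\cT_\eta z_\eta(t)-z_0(t)\|.
\]
It controls $\na u_\eta$, $p_\eta$, $\Curl p_\eta$ and $\sigma_\eta$.

\begin{Theor}\label{main}
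Let $g\in\mathbb G(a,\kappa,k)$.
\begin{itemize}
\item[(a)] For every load $F\in W^{1,1}(0,T_e;L^2)$ both problems have a unique weak solution, and $\err(\eta)\to0$ as $\eta\to0$.
\item[(b)] There is $s_0=s_0(\Omega,\nu,a,\kappa)\in(0,1]$, with $s_0=1$ in case (P), such that the following holds. If $0<s\le s_0$ and $\|F\|_{(s)}<\infty$, then the solutions are strong and
\[
\err(\eta)+\max_t\|z_\eta(t)-Sz_0(t)\|\le C\big(1+\|F\|_{(s)}\big)\,\eta^{s/(2s+1)},
\]
where $S$ is formed with $\delta=\eta^{1/(2s+1)}$.
\end{itemize}
\end{Theor}

\begin{Theor}\label{sharp}
Let $\Omega$ be as in (D) or (P), let $\mathbb C$, $C_1$, $C_2$ be identities, and let $0\le a\le1$. There are constants $\kappa$ and $k$ such that the following holds for every $0<s\le1$.
\begin{itemize}
\item[(a)] There is $c>0$ such that for each small $\eta$ some $g\in\mathbb G(a,\kappa,k)$ and some load with $\|F\|_{(s)}\le1$ give $\err(\eta)\ge c\,\eta^{s/(2s+1)}$.
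\item[(b)] For every positive function $\psi$ with $\psi(\eta)\to0$ as $\eta\to0$, there are a single $g\in\mathbb G(a,\kappa,k)$ and a single load with $\|F\|_{(s)}\le1$ such that $\err(\eta)\ge\psi(\eta)\,\eta^{s/(2s+1)}$ along a sequence $\eta\to0$.
\end{itemize}
If $a=1/(q-1)$, these flow rules satisfy \eqref{old}. If $s=1$, the body forces belong to $W^{1,\infty}(0,T_e;L^\infty)$.
\end{Theor}

\begin{Cor}\label{cor}
Let $g\in\mathbb G(a,\kappa,k)$ satisfy \eqref{old}, and let $F\in H^1(0,T_e;H^1)$. Then the weak solutions satisfy \eqref{weak} and its two-scale version, with $\Sigma\in L^q$ and $\dot p\in L^{q^*}$ in space and time. Moreover, $\err(\eta)=O(\eta^\gamma)$ with $\gamma=s_0/(9(2s_0+1))$.
\end{Cor}

\begin{Rem}\label{initial}
In \cite{N} one has $b\in W^{1,q}(0,T_e;L^q)$, so that $F\in H^1(0,T_e;H^1)$. Instead of $b(0)=0$, it is assumed there that the elastic stress $\sigma^{(0)}_\eta$ produced by $b(0)$ satisfies $0\in g(x/\eta,\dev\sigma^{(0)}_\eta)$. Put $F(t)=(1+t)F(0)$ for $-1\le t\le0$. The set $\{\Sigma:0\in g(y,\Sigma)\}$ is convex and contains $0$. Hence $p_\eta=0$ on $[-1,0]$, and therefore $p_0=0$ there. Corollary~\ref{cor} on $[-1,T_e]$ thus covers the setting of \cite{N}.
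\end{Rem}

\subsection{Uniform estimates}

In this subsection and the next, $N=1+\|F\|_{(s)}<\infty$.

\begin{Lem}\label{apriori}
Both problems have a unique strong solution. For each there is a field $\Pi$ such that $w=(\sigma-F,-\Pi,m)$ is orthogonal to $\cK$, respectively $\cK_0$, and for almost every $t$
\begin{gather}
\Sigma=\dev(\sigma-C_1\sym p-\Pi)+\Lambda,\label{Sigma}\\
\|z\|+\|\dot z\|+\|\Sigma\|+\|w\|+|\Lambda|\le CN.\label{bounds}
\end{gather}
Here $\Lambda(t)$ is a skew matrix, and $\Lambda=0$ in case (D).
\end{Lem}

\begin{proof}
Apply Proposition~\ref{evol} in $\cX$ or $\cX_0$ with the scalar product $\int Q$. We take $jz=p$, let $\cR$ be the canonical extension of $g^{-1}$, and let $\ell$ represent $z'\mapsto\int F\cdot G'$. Together with \eqref{G1} this gives existence, uniqueness and the bounds on $z$, $\dot z$ and $\Sigma$.

By (H), the map $z'\mapsto\Tr p'$ takes $\cK$ onto $L^2(\Omega)$: gradients give the functions of mean zero, and one field with $\int\Tr p'\ne0$ gives the rest. By inverting $\Delta_y$ we see that it takes $\cK_0$ onto $L^2(\Omega\times Y)$. In case (P) the mean of $\skw p'$ can be prescribed in addition. The functional in \eqref{weak}, considered on $\cK$ or $\cK_0$, vanishes on the kernel of this map. It therefore equals $\int(\lambda\Tr p'+\Lambda\cdot p')$, where $\lambda$ and $\Lambda$ depend linearly on it and $\|\lambda\|+|\Lambda|\le CN$. Now set $\Pi=\sigma-C_1\sym p-\Sigma+\lambda I+\Lambda$.
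\end{proof}

Next we show that the stresses do not concentrate at the boundary.

\begin{Lem}\label{nonconc}
In case (D) there is $\beta=\beta(\Omega,\nu,a,\kappa)\in(0,1/8]$ such that, for $\eta\le\delta\le1$ and almost every $t$,
\[
\|w_\eta(t)\|_{L^2(\Gamma_{2\delta})}\le CN\delta^\beta.
\]
\end{Lem}

\begin{proof}
We drop the index $\eta$. Let $\varpi=(d+\delta)^{-\beta}$ and $\wn f=\|\varpi f\|_{L^2(\Omega)}$. Then $|\na\varpi|\le\beta\varpi/d$. Since $|\Gamma_r|\le Cr$ for $r\le1$, the weight is bounded in $L^r(\Omega)$ whenever $\beta r\le1/2$. Hence $\wn F\le CN$. Also $\wn{k(\cdot/\eta)}\le C$, because $\varpi$ varies by a bounded factor on each cell of side $\eta$. Outside $\Omega$ we have $w=(-F,0,0)$, and $\|F\|_{L^2(\Gamma_{2\delta})}\le CN\delta^{1/4}$. It therefore suffices to prove $\wn w\le CN$. Below, every constant that is compared with $1/\beta$ depends only on $\Omega$, $\nu$ and $\kappa$.

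\medskip\noindent
{\bf Step 1. Weighted inequalities.}
Let $P\in H_0(\Curl)$ and $\di\Xi=0$ in $\Omega$, with $\|P\|+\|\Curl P\|+\|\Xi\|\le CN$. We claim that for small $\beta$
\begin{align}
\wn P&\le C(\wn{\sym P}+N),\label{W1}\\
\Big|\int\varpi^2\,\Xi\cdot P\Big|&\le C\wn\Xi(\beta\wn P+N),\label{W2}\\
\wn\Xi&\le C(\wn{\dev\Xi}+N).\label{W3}
\end{align}
Write $P=\na\varphi+W$ by (R). Hardy's inequality gives $\wn W\le CN$. Apply the inequalities of Hardy and Korn to $\varpi\varphi$ and absorb the terms containing $\na\varpi$. This gives
\[
\wn{\varphi/d}+\wn{\na\varphi}\le C\wn{\sym\na\varphi},
\]
and \eqref{W1} follows. Since $\int\Xi\cdot\na(\varpi^2\varphi)=0$, we have $|\int\varpi^2\Xi\cdot\na\varphi|\le2\beta\wn\Xi\wn{\varphi/d}$, which gives \eqref{W2}.

Inequality \eqref{W3} is a weighted form of the dev-Div inequality of \cite{BNPS}. Let $\lambda=\frac13\Tr\Xi$ and let $c$ be the mean of $\varpi\lambda$ over $\Omega$, so that $|c|\le CN$. By (H) there is $v\in H^1_0$ with $\di v=\varpi\lambda-c$ and $\|\na v\|\le C\wn\lambda$. From $\int\Xi\cdot\na(\varpi v)=0$ we obtain
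\[
\wn\lambda^2\le|\Omega|c^2+C\wn\lambda(\wn{\dev\Xi}+\beta\wn\Xi),
\]
and \eqref{W3} follows.

\medskip\noindent
{\bf Step 2. The state.}
Let $X=\wn{\na u}+\wn p$. The fields $\sigma-F$ and $\Pi=\Curl m$ are divergence free. So \eqref{W2}, \eqref{W3} and \eqref{Sigma} give
\begin{equation}\label{step2}
\Big|\int\varpi^2\sigma\cdot\na u\Big|\le C(X+N)(\beta X+N),\qquad\wn\Pi\le C(X+\wn\Sigma+N).
\end{equation}
Pointwise we have $\nu|\sym\na u|^2\le\sigma\cdot\na u+C|p||\na u|$. By \eqref{W1} and \eqref{step2}, for small $\beta$,
\begin{equation}\label{X1}
X\le C(\wn p+N).
\end{equation}
We also have, by \eqref{coerc} and \eqref{Sigma},
\[
|\sym\na u|^2+|\sym p|^2\le C\big(\sigma\cdot\na u-(\Sigma+\Pi)\cdot p\big).
\]
Multiply by $\varpi^2$, integrate, and use \eqref{W1}, \eqref{W2} and \eqref{step2}. We get $X^2\le C(X+\wn\Sigma+N)(\beta X+N)+C\wn\Sigma X$, and so
\begin{equation}\label{X2}
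X\le C(\wn\Sigma+N).
\end{equation}

\noindent
{\bf Step 3. The driving stress.}
If $a<1$, take $\beta\le(1-a)/4$. Then \eqref{G1} and H\"older's inequality give
\[
\wn\Sigma\le C+\kappa\|\varpi\|_{L^{2/(1-a)}(\Omega)}\|\dot p\|^a\le CN.
\]
If $a=1$, then $\wn\Sigma\le C+\kappa\wn{\dot p}$. By \eqref{bounds} we may apply \eqref{W2} to $P=\dot p$ and $\Xi=\Pi$. With \eqref{G2}, \eqref{Sigma} and \eqref{step2} this yields
\[
\wn{\dot p}^2\le CX\wn{\dot p}+C(X+\wn{\dot p}+N)(\beta\wn{\dot p}+N).
\]
For small $\beta$, \eqref{X1} now gives $\wn{\dot p}\le C(\wn p+N)$. Gronwall's lemma gives $\wn{\dot p}\le CN$, and again $\wn\Sigma\le CN$. In both cases \eqref{X2} and \eqref{step2} show that $\wn\sigma+\wn\Pi\le CN$.

\medskip\noindent
{\bf Step 4. The field $m$.}
Both $m$ and $\Curl m$ are bounded by $CN$ in $L^2(\Omega)$. By (R), $m=\na\varphi+W$ with $\varphi$ and $W$ bounded by $CN$ in $H^1(\Omega)$. For all $v\in H^1(\Omega)$ we have $\int_\Omega C_2^{-1}m\cdot\na v=\int_\Omega\Curl p\cdot\na v=0$. So (M) gives $\|m\|_{L^r}\le CN$ with $r>2$. For small $\beta$, H\"older's inequality yields $\wn m\le CN$.
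\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We prove (b) first. Put $s_0=\beta/2$ in case (D) and $s_0=1$ in case (P). Then $\|w_\eta\|_{L^2(\Gamma_{2\delta})}\le CN\delta^{2s}$ in both cases.

By \eqref{Sigma}, each of the two solutions satisfies the pointwise identity
\[
Q(z,z')+\Sigma\cdot p'=F\cdot G'+w\cdot z'+\Lambda\cdot p'\qquad\text{whenever }\Tr p'=0.
\]
This identity and the flow rule also hold outside $\Omega$, since $0\in g(y,0)$. Denote by $\Delta$ the microscopic quantity at $x$ minus the two-scale quantity at $(x',x/\eta)$. In particular $\Delta F=F(x)-F(x')$. Both solutions see the coefficients and the flow rule at the same point $y=x/\eta$. Hence $\Delta\Sigma\cdot\Delta\dot p\ge0$ almost everywhere. Subtract the two identities and take $z'=\Delta\dot z$. For $\cE=\db{Q(\Delta z,\Delta z)}$ we obtain
\begin{equation}\label{doubling}
\tfrac12\dot\cE\le\db{\Delta F\cdot\Delta\dot G}+\db{\Delta w\cdot\Delta\dot z}+\Delta\Lambda\cdot\db{\Delta\dot p},\qquad\cE(0)=0.
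\end{equation}

The last term occurs only in case (P). It is at most $CN^2\eta/\delta$ by Lemma~\ref{smooth}(a), because both plastic spins have mean zero. The middle term is bounded by Theorem~\ref{divcurl}, applied to $\dot z_\eta$ and $\dot z_0$. In the first term we integrate by parts in time. Since $F$ is symmetric, \eqref{coerc} and the bound $\|f(\cdot+h)-f\|\le C|h|^s\|f\|_{H^s}$ give
\[
\Big|\int_0^t\db{\Delta F\cdot\Delta\dot G}\,dt'\Big|\le CN\delta^s\max_{[0,T_e]}\cE^{1/2}.
\]
Altogether,
\begin{equation}\label{E}
\max_{[0,T_e]}\cE\le C\Big(N^2\frac\eta\delta+\ve(\delta)^2\Big),\qquad
\ve(\delta)^2:=N^2\delta^{2s}+N\int_0^{T_e}\|\bar w_0\|_{L^2(\Gamma_{2\delta})}\,dt.
\end{equation}
By dominated convergence, $\ve(\delta)\to0$ as $\delta\to0$.

By Jensen's inequality, $C\cE^{1/2}$ bounds the norms of $\sym(G_\eta-SG_0)$, $\sym(p_\eta-Sp_0)$ and $\alpha_\eta-S\alpha_0$. Take $U$ from Lemma~\ref{smooth}(d) and apply (K) to the first two components of $z_\eta-DU$. In case (D) they are supported in a fixed ball. In case (P) their mean spin is $O(N\eta/\delta)$. With Lemma~\ref{smooth}(b) we find, for all $t$ and all $\eta\le\delta\le1$,
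\begin{equation}\label{almost}
\|z_\eta-Sz_0\|+\|\cT_\eta z_\eta-\rho_\delta*z_0\|\le C\big(N(\eta/\delta)^{1/2}+\ve(\delta)\big).
\end{equation}

Letting first $\eta$ and then $\delta$ tend to zero, we see that $\cT_\eta z_\eta(t)\to z_0(t)$ for every $t$. This has two consequences. First, we may let $\eta\to0$ in \eqref{almost} and obtain
\[
\|z_0-\rho_\delta*z_0\|\le C\ve(\delta).
\]
Second, $\sigma_\eta\rightharpoonup\bar\sigma_0$ and $m_\eta\rightharpoonup\bar m_0$. By \eqref{bounds}, along a sequence $\eta\to0$ and for almost every $t$, we also have $\Pi_\eta=\Curl m_\eta\rightharpoonup\Curl\bar m_0=\bar\Pi_0$ in $L^2(\Omega)$. So $\bar w_0$ inherits the bound of Lemma~\ref{nonconc}, and $\ve(\delta)\le CN\delta^s$. Therefore
\[
\|z_\eta-Sz_0\|+\|\cT_\eta z_\eta-z_0\|\le CN\big((\eta/\delta)^{1/2}+\delta^s\big).
\]
The choice $\delta=\eta^{1/(2s+1)}$ proves (b).

For (a), note that smooth loads are dense among the loads in $W^{1,1}(0,T_e;L^2)$. By \eqref{stab}, strong solutions depend Lipschitz continuously on the load in this norm, uniformly in $\eta$. Existence, uniqueness and convergence thus follow from (b).\qed

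\subsection{Proof of Corollary~\ref{cor}}

In this proof the constants may depend on $F$ and on the data in \eqref{old}. The argument applies to both problems. Extend all functions by zero to negative times, and put $f^h(t)=h^{-1}\int_{t-h}^tf\,dt'$ for $0<h\le1$.

Consider strong solutions whose loads are bounded in $H^1(0,T_e;L^2)$. By \eqref{stab} they are bounded in $L^\infty(0,T_e;L^2)$. Test \eqref{weak} with $\dot z$ and integrate the load term by parts in time. Then \eqref{old} shows that $\Sigma$ is bounded in $L^q$ and $\dot p$ in $L^{q^*}$. Next, test the difference of \eqref{weak} at the times $t$ and $t-h$ with $z(t)-z(t-h)$. This gives
\[
\int_0^{T_e}\|z(t)-z(t-h)\|^2dt\le Ch\big(1+\|\Sigma\|_{L^q}\|\dot p\|_{L^{q^*}}\big)\le Ch.
\]
Consequently $\|G-G^h\|\le Ch^{1/2}$ and $\|\partial_tG^h\|\le Ch^{-1/2}$ in $L^2(0,T_e;L^2)$.

Now let a tilde denote the difference of two such solutions. Then
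\begin{equation}\label{diff}
\tfrac12\int Q(\tilde z(t),\tilde z(t))+\int_0^t\!\!\int\tilde\Sigma\cdot\partial_t\tilde p=\int_0^t\!\!\int\tilde F\cdot\partial_t\tilde G,
\end{equation}
and the second term is nonnegative. Split $\tilde G=\tilde G^h+(\tilde G-\tilde G^h)$ and integrate the second part by parts in time. We get
\[
\|\tilde z(t)\|^2\le C\big(h^{-1/2}\|\tilde F\|_{L^\infty(0,T_e;L^2)}+h^{1/2}\big).
\]

The loads $F^\tau$ converge to $F$ in $H^1(0,T_e;L^2)$ as $\tau\to0$. They satisfy $\|F^\tau\|_{(s_0)}\le C/\tau$ and $\|F^\tau-F\|_{L^\infty(0,T_e;L^2)}\le C\tau^{1/2}$. Apply the last estimate to $F^\tau$ and $F^{\tau'}$ with $h=\tau^{1/2}$, and let $\tau'\to0$. The solutions for $F^\tau$ and $F$ then differ by at most $C\tau^{1/8}$. By Theorem~\ref{main}(b),
\[
\err(\eta)\le C\big(\tau^{1/8}+\tau^{-1}\eta^{9\gamma}\big),
\]
and we take $\tau=\eta^{8\gamma}$.

Finally, along a sequence $\tau\to0$ the pairs $(\Sigma,\dot p)$ converge weakly in $L^q\times L^{q^*}$. The linear equation in \eqref{weak} passes to the limit. By \eqref{diff}, $\iint\tilde\Sigma\cdot\partial_t\tilde p\to0$ as $\tau,\tau'\to0$. These two convergences imply that the weak limit lies in the graph of the canonical extension of $g$, by the lemma of Brezis, Crandall and Pazy \cite{BCP}.\qed

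\subsection{Proof of Theorem~\ref{sharp}}

We construct a laminate in which macroscopic shear and microscopic slip form an undamped oscillator, and we load it at resonance. If the slip varies along the layers on the scale $\delta$, then at finite $\eta$ it must be accompanied by a slip of relative size $\eta/\delta$ in a second direction. Dry friction in this direction blocks the oscillator. The homogenized problem does not see this friction.

Let $E_{ij}$ be the standard basis of $\mathcal M^3$. Put
\[
\theta(y)=2^{-1/2}\cos(2\pi y_1),\qquad J(y)v=\theta(y)(v_{12}E_{31}-v_{31}E_{12}).
\]
Then $J(y)$ is skew on $\slt$, $\bar\theta=0$ and $\overline{\theta^2}=1/4$.

\begin{Lem}\label{reson}
Let $\mathbb C$, $C_1$, $C_2$ be identities, and let $0<\ve\le1$ and $0<t_*\le T_e$. There is $c>0$ such that for each small $\eta$ one can find $\omega\ge1$ and a load with $\|F\|_{(s)}\le\ve$ and $\dot F(0)=0$ that have the following property. If $g$ belongs to one of the classes $\mathbb G$ and
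\begin{equation}\label{local}
v\in g\big(y,\ \omega^{-1}J(y)v+\lambda E_{32}\big)\quad\text{whenever }|v|\le\ve,\ v_{32}=0,\ |\lambda|\le1,
\end{equation}
then $\max_{t\le t_*}(\|p_0(t)\|-\|p_\eta(t)\|)\ge c\,\eta^{s/(2s+1)}$.
\end{Lem}

\begin{proof}
Put
\[
\delta=\eta^{1/(2s+1)},\qquad\omega=\ve_1\delta^{-s},\qquad A=\ve_2\delta^s.
\]
We shall choose first $\ve_1$, then $\ve_2$ and then $\eta$ small. The constants $C$ do not depend on these numbers or on $g$.

Fix a nonzero smooth function $\zeta$ supported in a small ball in $\Omega$. Let
\[
\Psi=-\delta^2\zeta\cos(x_2/\delta),\qquad V=(\partial_2\Psi,-\partial_1\Psi,0),\qquad h=\partial_2^2\Psi.
\]
Then $\di V=0$, the third row of $\na V$ vanishes, and $(\na V)_{12}=h$. Moreover,
\[
\na V=hE_{12}+O(\delta),\qquad h=\zeta\cos(x_2/\delta)+O(\delta).
\]
Define
\begin{gather*}
\mu(t)=At^3\sin\omega t,\qquad F=f(t)\sym\na V,\\
f=\mu+\omega^{-2}\ddot\mu=6A\omega^{-2}(t\sin\omega t+\omega t^2\cos\omega t).
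\end{gather*}
For $i\le2$ we have $|\mu^{(i)}|\le CA\omega^i$ and $|f^{(i)}|\le CA\omega^{i-1}$. Also $f(0)=\dot f(0)=0$. Hence $\|F\|_{(s)}\le C(A\omega+A\delta^{-s})\le C\ve_2\le\ve$.

\medskip\noindent
{\bf The microscopic solution stays small.}
Take
\[
\tilde z=(2f\na V,\ f\na V,\ 0),\qquad\tilde\Sigma=\Curl(ME_{33}),\qquad M=\omega^{-1}\dot f\,\theta(x/\eta)\,\partial_2\Psi.
\]
Then $\tilde\sigma=\sym\tilde p=F$, so that $Q(\tilde z,z')=F\cdot G'$. Furthermore,
\[
\tilde\Sigma=\partial_2M\,E_{31}-\partial_1M\,E_{32}=\omega^{-1}J(x/\eta)\partial_t\tilde p-\partial_1M\,E_{32}.
\]
Here $|\partial_1M|\le CA\delta/(\omega\eta)=C\ve_2/\ve_1\le1$ and $|\partial_t\tilde p|\le CA\le\ve$. So the flow rule holds by \eqref{local}. Thus $\tilde z$ solves \eqref{weak} up to the functional
\[
z'\mapsto\int\tilde\Sigma\cdot p'=\int M\alpha'_{33}.
\]
This functional vanishes at $t=0$, and $\|\dot M\|\le CA\delta$. By \eqref{stab},
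\begin{equation}\label{small}
\|p_\eta(t)\|\le CA(\omega^{-1}+\delta).
\end{equation}

\noindent
{\bf The homogenized solution resonates.}
Put $\xi=-2\dot\mu/\omega$ and
\[
\tilde z_0=\big((\mu+f)\na V+\xi\theta hE_{31},\ \ \mu\na V+\xi\theta hE_{31},\ \ 0\big).
\]
Since $\theta E_{31}$ is a trace free periodic gradient, $\tilde z_0\in\cX_0$. Again $\tilde\sigma_0=F$. As $|\partial_t\tilde p_0|\le CA\omega\le\ve$, the flow rule holds with
\[
\tilde\Sigma_0=\omega^{-1}J\partial_t\tilde p_0=\omega^{-1}h\,(\dot\mu\,\theta E_{31}-\dot\xi\,\theta^2E_{12}).
\]
The residual in the two-scale version of \eqref{weak} is $\iint R\cdot p'$, where $R=\sym\tilde p_0-F+\tilde\Sigma_0$. By the choice of $\xi$ the multiples of $\theta E_{31}$ cancel, and
\[
R=(\mu-f)\sym\na V+\tfrac12\xi\theta hE_{13}-\omega^{-1}\dot\xi\,\theta^2hE_{12}.
\]
The last two terms depend on $y$ only through $y_1$ and have zero first column. Hence $\di_yR=0$, and the residual equals $\int\bar R\cdot\bar p'$. Using $\overline{\theta^2}=1/4$ and $\omega^{-2}\ddot\mu=f-\mu$, we find
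\[
\bar R=(\mu-f)R_0,\qquad R_0=\sym\na V-\tfrac12hE_{12}=\tfrac12\Curl(\partial_2\Psi\,E_{23})+O(\delta).
\]
Since $\partial_2\Psi=O(\delta)$, the functional $z'\mapsto\int R_0\cdot\bar p'$ has norm at most $C\delta$ on $\cX_0$. So \eqref{stab} gives $\|z_0-\tilde z_0\|\le CA\omega\delta\le C\ve_1A$.

For $\omega t_*\ge2\pi$ there is $t\le t_*$ with $|\mu(t)|\ge At_*^3/8$. For small $\delta$ we have $\|\na V\|\ge\|\zeta\|/2$. At this time
\[
\|p_0(t)\|\ge\|\bar p_0(t)\|\ge A\big(t_*^3\|\zeta\|/16-C\ve_1\big).
\]
For small $\ve_1$ the lemma follows from this and \eqref{small}, since $\omega\to\infty$ and $\delta\to0$ as $\eta\to0$.
\end{proof}

It remains to construct the flow rules. We define their inverses. Let $\chi$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $v\in\slt$ put
\begin{gather*}
r_0(v)=(|v|-1)_+|v|^{a-2}v+\Sign(v_{32})E_{32},\\
J_\ve(y,v)=\chi(|v|/\ve)J(y)v,\qquad n_\ve(v)=\ve\,(1-\ve/|v|)_+\,v/|v|,
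\end{gather*}
where $\Sign(0)=[-1,1]$. Both $r_0$ and $n_\ve$ are subdifferentials of convex functions.

The derivative of $J_1$ in $v$ is bounded, and it is skew outside the shell $2\le|v|\le3$. On this shell the derivative of $n_1$ is uniformly positive definite. Hence there is $K>0$ such that $\lambda J_1+Kn_1$ is monotone for all $|\lambda|\le1$. By scaling, $\lambda J_\ve+Kn_\ve$ is monotone. It is also continuous, bounded by $C\ve$, and equal to $\lambda J(y)v$ for $|v|\le\ve$.

Given $\ve^{(1)}=1/2$, $0<\ve^{(n+1)}\le\ve^{(n)}/2$ and $\omega_n\ge1$, set $\omega_0^{-1}=0$ and
\[
r_n=r_0+\sum_{i=1}^n\Big((\omega_i^{-1}-\omega_{i-1}^{-1})J_{\ve^{(i)}}+Kn_{\ve^{(i)}}\Big),\qquad1\le n\le\infty.
\]
Each $r_n$ is the sum of $r_0$ and a map that is continuous in $(y,v)$ and monotone in $v$. It is therefore maximal monotone, with resolvent continuous in $y$. Every $\Sigma\in r_n(y,v)$ satisfies
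\[
|\Sigma|\le C+|v|^a,\qquad\Sigma\cdot v\ge(|v|-1)_+|v|^a.
\]
Thus all the maps $g_n=r_n^{-1}$ lie in one class $\mathbb G(a,\kappa,k)$, and they satisfy \eqref{old} if $a=1/(q-1)$. For finite $n$ the sum telescopes on $|v|\le\ve^{(n)}$, so $g_n$ satisfies \eqref{local} with $\ve=\ve^{(n)}$ and $\omega=\omega_n$. Since $\err(\eta)\ge\|p_0\|-\|p_\eta\|$, Lemma~\ref{reson} applied to $g_1$ proves (a).

For (b) let $t_n=2^{-n}T_e$, and argue by induction. Given $\ve^{(n)}$, apply Lemma~\ref{reson} with $\ve=\ve^{(n)}$ and $t_*=t_n$, and call its constant $c_n$. Choose an admissible $\eta_n\le1/n$ with $2\psi(\eta_n)\le c_n$. The lemma provides $\omega_n$ and a load. We delay this load by the time $t_n$, extend it by zero, and call it $F_n$. The next number $\ve^{(n+1)}$ is chosen below.

Let $g=g_\infty$ and $F=\sum_nF_n$, so that $\|F\|_{(s)}\le1$. On $[0,2t_n]$ the loads $F_i$ with $i<n$ vanish, and those with $i>n$ have total norm at most $2\ve^{(n+1)}$. By \eqref{stab}, replacing $F$ by $F_n$ changes either solution on this interval by at most $C\ve^{(n+1)}$.

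The maps $r_\infty$ and $r_n$ differ by a function bounded by $C\ve^{(n+1)}$. For the difference of two solutions with these flow rules and the same load we thus have $\tilde\Sigma\cdot\partial_t\tilde p\ge-C\ve^{(n+1)}|\partial_t\tilde p|$. By \eqref{diff} and \eqref{bounds}, replacing $g$ by $g_n$ changes either solution by at most $C(\ve^{(n+1)})^{1/2}$. Hence
\[
\err(\eta_n)\ge c_n\eta_n^{s/(2s+1)}-C(\ve^{(n+1)})^{1/2},
\]
with $C$ independent of $n$ and of all the choices. We take $\ve^{(n+1)}$ so small that the last term is at most half of the first. This proves (b).

Finally, for $s=1$ the load of Lemma~\ref{reson} satisfies $|\di\dot F|\le CA/\delta\le C\ve$. Summing over $n$ gives $b\in W^{1,\infty}(0,T_e;L^\infty)$.\qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{A98} H.-D. Alber. {\em Materials with Memory}. Lecture Notes in Mathematics 1682. Springer, Berlin, 1998.

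\bibitem{A03} H.-D. Alber. Justification of homogenized models for viscoplastic bodies with microstructure. In {\em Deformation and Failure in Metallic Materials}, pages 295--319. Springer, Berlin, 2003.

\bibitem{AN} H.-D. Alber and S. Nesenenko. Justification of homogenization in viscoplasticity: from convergence on two scales to an asymptotic solution in $L^2(\Omega)$. {\em J. Multiscale Modelling}, 1:223--244, 2009.

\bibitem{BNPS} S. Bauer, P. Neff, D. Pauly, and G. Starke. Dev-Div- and DevSym-DevCurl-inequalities for incompatible square tensor fields with mixed boundary conditions. {\em ESAIM Control Optim. Calc. Var.}, 22:112--133, 2016.

\bibitem{BC} H. H. Bauschke and P. L. Combettes. {\em Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Second edition. Springer, 2017.

\bibitem{Br} H. Brezis. {\em Op\'erateurs maximaux monotones}. North-Holland, Amsterdam, 1973.

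\bibitem{BCP} H. Brezis, M. G. Crandall, and A. Pazy. Perturbations of nonlinear maximal monotone sets in Banach space. {\em Comm. Pure Appl. Math.}, 23:123--144, 1970.

\bibitem{BFS} M. Bul\'{\i}\v{c}ek, J. Frehse, and M. Specovius-Neugebauer. Regularity results for two standard models in elasto-perfect-plasticity theory with hardening. {\em J. Convex Anal.}, 28:395--428, 2021.

\bibitem{CI} I. Capuzzo-Dolcetta and H. Ishii. On the rate of convergence in homogenization of Hamilton--Jacobi equations. {\em Indiana Univ. Math. J.}, 50:1113--1129, 2001.

\bibitem{CDG} D. Cioranescu, A. Damlamian, and G. Griso. The periodic unfolding method in homogenization. {\em SIAM J. Math. Anal.}, 40:1585--1620, 2008.

\bibitem{DMV} A. Damlamian, N. Meunier, and J. Van Schaftingen. Periodic homogenization of monotone multivalued operators. {\em Nonlinear Anal.}, 67:3217--3239, 2007.

\bibitem{FGM} G. A. Francfort, A. Giacomini, and A. Musesti. On the Fleck and Willis homogenization procedure in strain gradient plasticity. {\em Discrete Contin. Dyn. Syst. Ser. S}, 6:43--62, 2013.

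\bibitem{GM} A. Giacomini and A. Musesti. Two-scale homogenization for a model in strain gradient plasticity. {\em ESAIM Control Optim. Calc. Var.}, 17:1035--1065, 2011.

\bibitem{Gr} G. Griso. Error estimate and unfolding for periodic homogenization. {\em Asymptot. Anal.}, 40:269--286, 2004.

\bibitem{HJKR} R. Haller-Dintelmann, A. Jonsson, D. Knees, and J. Rehberg. Elliptic and parabolic regularity for second order divergence operators with mixed boundary conditions. {\em Math. Methods Appl. Sci.}, 39:5007--5026, 2016.

\bibitem{Ha} H. Hanke. Homogenization in gradient plasticity. {\em Math. Models Methods Appl. Sci.}, 21:1651--1684, 2011.

\bibitem{HN} M. Heida and S. Nesenenko. Stochastic homogenization of rate-dependent models of monotone type in plasticity. arXiv:1701.03505, 2017.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik. {\em Homogenization of Differential Operators and Integral Functionals}. Springer, Berlin, 1994.

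\bibitem{Ku} N. N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. {\em USSR Comput. Math. Math. Phys.}, 16(6):105--119, 1976.

\bibitem{Me} N. G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\em Ann. Scuola Norm. Sup. Pisa (3)}, 17:189--206, 1963.

\bibitem{MT} A. Mielke and A. M. Timofte. Two-scale homogenization for evolutionary variational inequalities via the energetic formulation. {\em SIAM J. Math. Anal.}, 39:642--668, 2007.

\bibitem{NCA} P. Neff, K. Che{\l}mi\'nski, and H.-D. Alber. Notes on strain gradient plasticity. Finite strain covariant modelling and global existence in the infinitesimal rate-independent case. {\em Math. Models Methods Appl. Sci.}, 19(2), 2009.

\bibitem{NPW} P. Neff, D. Pauly, and K. J. Witsch. Maxwell meets Korn: a new coercive inequality for tensor fields in $\R^{N\times N}$ with square integrable exterior derivative. {\em Math. Methods Appl. Sci.}, 35:65--71, 2012.

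\bibitem{N07} S. Nesenenko. Homogenization in viscoplasticity. {\em SIAM J. Math. Anal.}, 39:236--262, 2007.

\bibitem{N13} S. Nesenenko. Homogenization of rate-dependent inelastic models of monotone type. {\em Asymptot. Anal.}, 81:1--29, 2013.

\bibitem{N} S. Nesenenko. Homogenization for dislocation based gradient visco-plasticity. arXiv:1301.2911, 2013.

\bibitem{NN} S. Nesenenko and P. Neff. Well-posedness for dislocation based gradient visco-plasticity II: general non-associative monotone plastic flows. {\em Math. Mech. Complex Syst.}, 1:149--176, 2013.

\bibitem{PS} D. Pauly and M. Schomburg. Hilbert complexes with mixed boundary conditions, part 1: de Rham complex. {\em Math. Methods Appl. Sci.}, 45:2465--2507, 2022.

\end{thebibliography}
}

\end{document}
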